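\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Clifford-complete quantum computing with defects of abelian anyon systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Twist defects give an abelian anyon system a degenerate fusion space, and braiding them applies Clifford gates to it. Six twists of the $\Z_2$ system yield all Clifford gates on two qubits. For more qubits, the known braiding schemes work in a subspace and spend three or four twists per qubit. In this letter we remove that loss. Two extra twists, which add no qubits, turn every Pauli $\pi/4$ rotation into a single exchange. More generally, take any configuration in a stack of $\Z_2$ layers that contains a certain set of eight twists. We give a necessary and sufficient condition for its braids to generate the Clifford group of the entire fusion space, and we find the exact gate group when the twists act irreducibly on the anyons. It follows that $M\ge2$ layers support all Clifford gates at the largest possible asymptotic rate, $M$ qubits per twist. Finally, we classify all abelian topological orders. Linearly many twists give all Clifford gates on $n$ qudits, unless the number of anyons and the number of anyon symmetries are both powers of two. In that case every encoding needs exponentially many twists.
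\end{abstract}

\maketitle

\paragraph{Introduction}

A topological order stores quantum information where local operators cannot reach it \cite{Kitaev}. Abelian anyons have a single fusion channel, so braiding them produces only phases. This changes when the system contains twist defects, the end points of walls that permute the anyon types. Twists have degenerate fusion spaces and non-abelian exchange matrices \cite{Bombin10,BJQ,TRC,BBCW}. Zhu \cite{Zhu} worked out these matrices for the $\Z_2$ order and obtained a two-qubit gate set from six twists.

Those gates are Clifford gates, and braiding twists of an abelian order cannot give more \cite{Bombin11,WB,SB}. The complete Clifford group, however, becomes universal once noisy magic states are supplied \cite{BK}. The question is therefore whether braiding reaches the complete group, and at what cost.

For the twists of Ref.~\cite{Zhu} it fails from three qubits on \cite{AGW}. It also fails for the twists recently built in bivariate bicycle codes \cite{ZY}. One remedy is to add holes and measurements \cite{Brown,WB}. The closest work to ours uses braiding alone. Bomb\'in \cite{Bombin11} and Roberts and Williamson \cite{RW} obtained all Clifford gates in the three-fermion model with four twists per qubit. Gowda and Sarvepalli \cite{GS} used three twists per qubit in the color code. Each of these schemes computes in an exponentially small subspace of the fusion space. For qudits of odd dimension, by contrast, gates on the whole space follow from classical results \cite{ACampo,GJ}.

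In this letter we prove three results. Theorem~1 gives all Clifford gates on $n$ qubits with $2n+4$ Ising-type twists, the least possible number. Theorem~2, the main result, treats arbitrary further twists in any number of layers and leads to the optimal encoding rate. Theorem~3 decides for every abelian order whether a complete gate set is available at polynomial cost.

Several ideas come from elsewhere. The configuration in Theorem~1 is the branching pattern of Hilden's threefold cover, and completeness modulo Pauli operators in that special case can also be deduced from his theorem \cite{Hilden}. Moving neutral pairs is a standard device for Hurwitz spaces \cite{FV}. Our treatment of transvections is in the spirit of Ref.~\cite{Janssen}. Exponential bounds from permutation groups have been proved for code automorphisms in Refs.~\cite{MM,Koh}.

\paragraph{Realization of the twists in $\Z_2$ layers}

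An abelian order is specified by a finite abelian group $A$ of anyons and a quadratic form $q:A\to\mathbb{Q}/\Z$ that gives their spins. The mutual statistics $b(a,a')=q(a+a')-q(a)-q(a')$ is nondegenerate. The anyon symmetries form the group $O(A,q)$. A twist of type $g\in O(A,q)$ applies $g$ to an anyon that circles it. It absorbs the anyons in $A_g=(g-1)A$ and has quantum dimension $|A_g|^{1/2}$. The anyons fixed by $g$ form $A_g^\perp$.

We call a twist of dimension $\sqrt2$ an \emph{Ising twist}. Then $A_g=\{0,\psi\}$, invariance of $q$ makes $\psi$ a fermion, and $g$ is the reflection
\begin{equation}
t_\psi(a)=a+\langle a,\psi\rangle\psi,\qquad \langle a,\psi\rangle=2b(a,\psi)\in\F_2 .
\end{equation}
One $\Z_2$ layer has only the fermion $f=e+m$, and $t_f$ is the twist of Ref.~\cite{Zhu}.

We need a second fermion $\psi'$ with $\langle\psi,\psi'\rangle=1$. Two layers provide one: take $\psi=f_1$ and $\psi'=e_1+f_2$. These span a three-fermion subtheory, on which $t=t_\psi$ and $t'=t_{\psi'}$ generate the symmetry group $S_3$. Two layers are equivalent to the color code, and to two copies of the three-fermion model \cite{Kesselring}. In an electronic system such as a superconductor, one layer is enough. With the electron $c$, the fermions $f$, $e+c$ and $m+c$ form the required subtheory, and walls that use $c$ in this way are constructed in Ref.~\cite{Kobayashi}.

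\paragraph{Algebraic description of twist defects}

Place $N$ twists of types $g_1,\dots,g_N$ in a row on the sphere, with $g_1\cdots g_N=1$ and vacuum total charge. Let $G$ be the group that the $g_i$ generate. We use the standard description of such a system \cite{Bombin10,Bombin11,BJQ,TRC,BBCW}:
\begin{itemize}
\item[1.] Closed networks of anyon strings act on the fusion space. Small loops around one twist are scalars, whose values form the \emph{label} of that twist. Modulo small loops and phases, the networks form a finite abelian group $W$. Their commutation phases define a nondegenerate alternating form $\omega$ on $W$. The fusion space is the irreducible representation of these operators, which are therefore its Pauli operators $P_v$, $v\in W$.
\item[2.] A braid drags the networks along. If it restores the types $g_i$, it gives a \emph{gate}, after any changed labels have been reset by open strings. Gates are Clifford operators. We write $\Gamma\subset\Sp(W)$ for their image modulo Pauli operators.
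\item[3.] Let two neighboring Ising twists be identical in type and label, and let $s$ be the fermion string between them. Their exchange is $R_s^{\pm1}$ up to a phase, where $R_v=\exp(i\pi P_v/4)$ with $P_v$ Hermitian.
\end{itemize}
When the symmetry $G$ is realized in the system, it permutes the labels \cite{BBCW}. A twist that is conjugated by a word equal to $1$ in $G$ then keeps its label, so the braids constructed for Theorems~1 and~2 need no resetting. In a realization where labels do shift, our statements hold up to Pauli operators.

We now give coordinates on $W$. Let $\pi=\langle x_1,\dots,x_N\mid x_1\cdots x_N=1\rangle$ be the fundamental group, and put $\rho(x_i)=g_i$. Networks are homology classes with coefficients in $A$, twisted by $\rho$. By Poincar\'e duality, $W$ is the group of \emph{parabolic} classes in $H^1(\pi,A)$, those that vanish on each subgroup $\langle x_i\rangle$. Explicitly, an element $w\in W$ is a tuple of affine maps of $A$,
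\begin{equation}
\tau_i(a)=g_ia+u_i,\qquad u_i\in A_{g_i},\qquad \tau_1\cdots\tau_N=1,
\end{equation}
taken modulo simultaneous conjugation by translations. Here $u_i$ is the anyon deposited on twist $i$.

A word $\gamma\in\pi$, evaluated on the $\tau_i$, gives an affine map $a\mapsto\rho(\gamma)a+u_w(\gamma)$. If $\rho(\gamma)a=a$, carrying $a$ along $\gamma$ defines a loop $[\gamma,a]\in W$, and
\begin{equation}\label{pair}
\omega(w,[\gamma,a])=b(u_w(\gamma),a).
\end{equation}
An elementary crossing and its inverse act by
\begin{equation}\label{hur}
(\tau_i,\tau_{i+1})\mapsto(\tau_i\tau_{i+1}\tau_i^{-1},\tau_i),\qquad
(\tau_i,\tau_{i+1})\mapsto(\tau_{i+1},\tau_{i+1}^{-1}\tau_i\tau_{i+1}).
\end{equation}
Put $A_G=\sum_iA_{g_i}$. The product relation and the conjugations each reduce the number of tuples by a factor $|A_G|$. The fusion space thus has dimension
\begin{equation}\label{dim}
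|W|^{1/2}=|A_G|^{-1}\prod_i|A_{g_i}|^{1/2}.
\end{equation}

In the next two sections $A$ is a vector space over $\F_2$, as in any stack of $\Z_2$ layers, and $\omega$ is read in $\F_2$. The gate $R_v$ acts on $W$ as the transvection $T_vw=w+\omega(w,v)v$.

For a row of twists of type $t$, write $u_i=\epsilon_i\psi$. For an even subset $S$ of the row, let $v_S\in W$ have $\epsilon_i=1$ on $S$ and all other $u_i$ zero. The string $s_i=v_{\{i,i+1\}}$ is the loop $[x_ix_{i+1},a]$ for any $a$ with $\langle a,\psi\rangle=1$. Hence Eq.~(\ref{pair}) gives
\begin{equation}\label{vS}
\omega(w,v_S)=\sum_{i\in S}\epsilon_i(w).
\end{equation}
By Eq.~(\ref{hur}), braids within the row only permute the $\epsilon_i$. This is the limitation of a single type of twist.

We also need a classical fact \cite{OMeara}:
\begin{quote}
$(\ast)$ Every $\phi\in\Sp(W)$ is a product of at most $2\dim W$ transvections along vectors of $(\phi-1)W$.
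\end{quote}
To see this, note that $(\phi-1)W$ is the orthogonal complement of the fixed space of $\phi$. If $\omega(\phi w,w)=1$ for some $w$, put $v=\phi w+w$. Then $T_v\phi$ fixes $w$ as well as that fixed space. If no such $w$ exists and $\phi\neq1$, then $\phi^2=1$. Any nonzero $v\in(\phi-1)W$ then gives $\omega(T_v\phi w,w)=\omega(w,v)$, so the first case applies to $T_v\phi$. Induction proves $(\ast)$. Since $R_v^2\propto P_v$, the $R_v$ generate the Clifford group up to phases.

\paragraph{Topological quantum computation with two catalyst defects}

Take a register of $k$ identical twists of type $t$, followed by two identical twists of type $t'$, which we call \emph{catalysts}. Other twists may follow. Write $u_j=\epsilon_j\psi'$ for $j=k+1,k+2$, and let $z$ be the $\psi'$ string between the catalysts.

Fix an even subset $S$ of the register, and define a braid $\beta_S$ as follows. Move the first catalyst to the left through the whole register. At a twist in $S$, use the crossing in Eq.~(\ref{hur}) that conjugates the catalyst. At the other twists, use the crossing that leaves it unchanged. Then bring it back, using crossings that leave it unchanged.

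The catalyst has now been conjugated by $\prod_{i\in S}\tau_i$. As $|S|$ is even, this product is the translation by $(\sum_{i\in S}\epsilon_i)\psi$. Conjugation by the translation by $a$ adds $(1-t')a=\langle a,\psi'\rangle\psi'$ to $u_{k+1}$. So the catalyst has its original type, and
\begin{equation}
\epsilon_{k+1}+\epsilon_{k+2}\;\longmapsto\;\epsilon_{k+1}+\epsilon_{k+2}+\sum_{i\in S}\epsilon_i=\omega(w,z+v_S).
\end{equation}
Exchange the two catalysts and then undo $\beta_S$. By fact~3, the result is $R_{z+v_S}^{\pm1}$. Geometrically, this is one exchange of the catalysts along a winding arc. Thus
\begin{equation}\label{key}
R_{z+v_S}\ \text{is a gate with $4k+1$ crossings, for every even $S$.}
\end{equation}

Now let $k=2n+2$, with no other twists. The product relation says that $\sum_{i\le k}\epsilon_i=0$ and $\epsilon_{k+1}=\epsilon_{k+2}$. Conjugation by the translation by $\psi$ flips both catalyst bits, so $z=0$. Conjugation by the translation by $\psi'$ flips all register bits. Hence $W$ consists of the $v_S$, with $S$ taken modulo complement. This is the Pauli group of $n$ qubits, the same as without the catalysts. By Eq.~(\ref{key}), \emph{every} $R_v$ is now a single exchange.

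For example, take $Z_j=P_{v_S}$ with $S=\{2j-1,2j\}$, and $X_j=P_{v_S}$ with $S=\{2j,\dots,2n+1\}$. With $R(P)=e^{i\pi P/4}$, the usual gates are, up to phases,
\begin{equation}
\mathsf{S}_j=R(Z_j)^{-1},\quad \mathsf{H}_j=R(Z_j)R(X_j)R(Z_j),\quad \mathsf{CZ}_{jl}=R(Z_j)R(Z_l)R(Z_jZ_l)^{-1}.
\end{equation}
Measuring the charge of the catalyst pair, in place of exchanging it, measures the corresponding Pauli operator.

By $(\ast)$, any Clifford gate takes at most $4n+2$ exchanges, including a Pauli correction. This is $O(n^2)$ crossings, and the order is optimal. Indeed, commute distant crossings in a braid word of length $\ell$ until its sequence of positions $i_1,\dots,i_\ell$ is lexicographically least. Then the numbers $i_{j+1}-i_j+1$ are nonnegative, and their sum is at most $N+\ell$. Including signs, there are at most $N2^{N+3\ell}$ such words. Since $|\Sp(2n,\F_2)|\ge2^{2n^2}$, some gate needs $\ell\ge\frac23n^2-O(n)$.

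The number of twists is also optimal. Suppose that $N\le2n+3$ Ising twists, in any abelian order, have a fusion space of dimension at least $2^n$. Equation~(\ref{dim}) forces $|A_G|=2$. So all twists have the same type, $N=2n+2$, and $|\Gamma|\le(2n+2)!$. This is less than $2^{2n^2}$ for $n\ge3$. We have proved the following.

\begin{theorem}
The fusion space of $2n+2$ twists of type $t$ and two of type $t'$ consists of exactly $n$ qubits. Every Pauli $\pi/4$ rotation is one exchange of the two catalysts. Every Clifford gate is a braid with $O(n^2)$ crossings, and this order is optimal. For $n\ge3$, fewer than $2n+4$ Ising twists cannot give the $n$-qubit Clifford group in any abelian order.
\end{theorem}

\paragraph{Gate group of arbitrary defects in stacked layers}

Call six identical twists of type $t$, followed by two catalysts, a \emph{seed}. It is the six-twist register of Ref.~\cite{Zhu} with one pair added. Let the seed be followed by \emph{any} twists, of any types and in any number. Define
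\begin{equation}
L=\mathrm{span}\{[\gamma,\psi]:\rho(\gamma)=1\},\qquad \cR=\{v\in W: R_v\text{ is a gate, up to a phase}\}.
\end{equation}
We show in three steps that $L\subset\cR$. The set $\cR$ is invariant under $\Gamma$. In particular,
\begin{equation}\label{clos}
v,v'\in\cR,\quad\omega(v,v')=1\quad\Longrightarrow\quad v+v'\in\cR .
\end{equation}

\emph{Step 1: two qubits are fully controlled.} Let $U$ be spanned by $s_1,\dots,s_4$. By Eq.~(\ref{vS}), it is nondegenerate of dimension four and orthogonal to $z$. By Eq.~(\ref{key}), $z+U\subset\cR$. Given a nonzero $v\in U$, choose $v'\in U$ with $\omega(v,v')=1$. Applying Eq.~(\ref{clos}) to $z+v'$ and $z+v+v'$ gives $v\in\cR$. Hence $U\subset\cR$, and $\Gamma$ contains $\Sp(U)$, acting trivially on $U^\perp$.

\emph{Step 2: control spreads to a subspace.} Let $\Lambda$ be the set of $y\in U^\perp$ such that $v+y\in\cR$ for some nonzero $v\in U$. Since $\Sp(U)$ is transitive on nonzero vectors, this then holds for all of them.

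Given $y,y'\in\Lambda$, choose distinct nonzero $v,v'\in U$ with $\omega(v,v')=1+\omega(y,y')$. This is possible because $\dim U=4$. Equation~(\ref{clos}), applied to $v+y$ and $v'+y'$, gives $y+y'\in\Lambda$. So $V=U+\Lambda$ is a subspace.

Next let $y\in\Lambda$ be nonzero, and choose an isotropic plane $I\subset U$. The seven nonzero vectors of $I+\F_2y$ give commuting Pauli operators. Choose their signs so that, with the identity, they form a group. Their sum is then $8\Pi-1$ for a projector $\Pi$, so the product of their seven rotations is a phase. Six of these rotations are gates, and therefore so is $R_y$. Hence $V\subset\cR$.

We claim also that
\begin{equation}\label{absorb}
v\in\cR,\quad v\notin V^\perp\quad\Longrightarrow\quad v\in V .
\end{equation}
If $v$ has a nonzero component in $U$, this is the definition of $\Lambda$. Otherwise $v\in U^\perp$, and $\omega(v,y)=1$ for some $y\in\Lambda$. For nonzero $v'\in U$, Eq.~(\ref{clos}) gives $v'+y+v\in\cR$. So $y+v\in\Lambda$, and hence $v\in\Lambda$.

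\emph{Step 3: $V$ contains $L$.} Let $w\in V^\perp$ and $\rho(\gamma)=1$. By Eq.~(\ref{pair}), it suffices to prove that $\langle u_w(\gamma),\psi\rangle=0$.

Since $s_5\in\cR$ and $\omega(s_4,s_5)=1$, Eq.~(\ref{absorb}) gives $s_5\in V$. So $w$ is orthogonal to $s_1,\dots,s_5$, which means that $\tau_1=\dots=\tau_6$. We may thus replace the letters $x_5,x_6$ in $\gamma$ by $x_4$, without changing $\rho(\gamma)$ or $u_w(\gamma)$.

By Eq.~(\ref{hur}), a neighboring pair with product $1$ can pass an entry $\tau_j$ in two ways. One changes no entry. The other conjugates both members of the pair by $\tau_j^{\pm1}$ and leaves $\tau_j$ unchanged. Combining these moves gives a braid $\beta$, depending only on $\gamma$, with the following property. On any tuple with $\tau_5\tau_6=1$, it conjugates $\tau_5$ and $\tau_6$ by the value of the word $\gamma$ and fixes all other entries.

We apply this to three tuples. For the tuple $(g_i)$, the word has the value $\rho(\gamma)=1$, so $\beta$ is a gate. For $s_5$, it again has the value $1$, so $\beta s_5=s_5$. For $w$, its value is the translation by $u_w(\gamma)$, so
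\begin{equation}
\beta w=w+\langle u_w(\gamma),\psi\rangle\,s_5 .
\end{equation}
The vector $v=\beta^{-1}s_4$ lies in $\cR$, and $\omega(v,s_5)=\omega(s_4,\beta s_5)=1$. By Eq.~(\ref{absorb}), $v\in V$. Therefore
\begin{equation}
0=\omega(w,v)=\omega(\beta w,s_4)=\langle u_w(\gamma),\psi\rangle .
\end{equation}
This proves $L\subset V\subset\cR$.

If $L=W$, the gates are thus the whole Clifford group. For the converse, note that a gate induces an automorphism of $\pi$ that preserves $\rho$. So $L$ is invariant under $\Gamma$. For any $w$, the set $u_w(\ker\rho)$ is the translation subgroup of $\langle\tau_1,\dots,\tau_N\rangle$, and it is invariant under $G$. For $w=s_2$ it contains $u_w(x_1x_2)=\psi$, and hence also $\psi'\in G\psi$. So $s_2\notin L^\perp$, and $L\neq0$. As $\Sp(W)$ is transitive on nonzero vectors, $\Gamma=\Sp(W)$ forces $L=W$.

Finally, suppose that $G$ acts irreducibly on $A$. For $w\in L^\perp$, the invariant subgroup $u_w(\ker\rho)$ is orthogonal to $\psi$, so it is zero. Hence $L^\perp$ consists exactly of the classes whose cocycle $u_w$ factors through $G$. Every gate fixes these classes, because it preserves $\rho$. Conversely, if $\phi\in\Sp(W)$ fixes $L^\perp$ pointwise, then $(\phi-1)W\subset L$, and $\phi\in\Gamma$ by $(\ast)$. This completes the proof of the main result.

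\begin{theorem}
Let $A$ be an $\F_2$ vector space, and consider a seed followed by arbitrary twists.
\begin{itemize}
\item[(i)] The rotation $R_v$ is a gate for every $v\in L$.
\item[(ii)] Braiding generates the Clifford group of the entire fusion space if and only if $L=W$.
\item[(iii)] If $G$ acts irreducibly on $A$, then $L^\perp$ is the space of classes in $H^1(G,A)$ that vanish on each $\langle g_i\rangle$. The group $\Gamma$ is exactly the pointwise stabilizer of this space in $\Sp(W)$.
\end{itemize}
\end{theorem}

The obstruction in (iii) can occur. Three layers can be described by the even subsets of eight points modulo complement, with $q(S)=|S|/4$. The Ising twists are the transpositions of $S_8$. This group acts affinely on the odd subsets modulo complement. Each transposition has a fixed point there, but the group has none. So Ising twists that generate $S_8$ always conserve a nontrivial Pauli operator up to sign, however many there are. The size of such an obstruction does not grow with $N$, and this gives the optimal rate.

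\begin{corollary}
Fix $M\ge2$ layers of $\Z_2$ order. Any configuration can be extended by $O_M(1)$ twists so that braiding gives the Clifford group on all but $O_M(1)$ of its qubits. In particular, $N$ twists can support all Clifford gates on $MN-O_M(1)$ qubits, while they never encode more than $M(N-2)$.
\end{corollary}

Here $O_M(1)$ is a bound that depends only on $M$. The upper bound follows from Eq.~(\ref{dim}), since $|A_{g_i}|\le|A_G|\le4^M$.

For the construction, add a seed and a pair $(g,g^{-1})$ for each member of a generating set of $O(A,q)$. By Witt's theorem, the orbits of this group on nonzero anyons are the bosons and the fermions. Each orbit spans $A$, so the action is irreducible. By (iii), $\dim L^\perp\le h=\dim H^1(O(A,q),A)$. Hence $L$ contains a nondegenerate subspace of codimension at most $2h$ in $W$. By (i), we obtain the Clifford group of the corresponding tensor factor, which omits at most $h$ qubits.

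To reach the stated rate, start from pairs $(g,g^{-1})$ with $A_g=A$. Such a $g$ is obtained by letting an invertible binary matrix without eigenvalue $1$ act on the charges, and its inverse transpose on the fluxes. Each of these twists adds $M$ qubits. This proves the corollary.

As an example, write the color code as two three-fermion models, and let $r\in S_3$ have order three. Take a seed in the first factor, two twists that swap the factors, and $N-10$ twists of type $(r,r)$, where $3$ divides $N-10$. Then $G=S_3\wr\Z_2$ acts irreducibly. Its normal subgroup $\Z_3\times\Z_3$ has odd order and fixes no nonzero anyon, so $H^1(G,A)=0$. Braiding therefore gives the Clifford group of the \emph{entire} fusion space, which has $2N-18$ qubits. The rate tends to two qubits per twist, compared with one third in Ref.~\cite{GS}.

\paragraph{Classification of abelian topological orders}

Now let $(A,q)$ be any abelian order, with $b$ nondegenerate. There are three cases.

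\emph{Case 1: $|A|$ has an odd prime factor.} Then $A$ has an orthogonal summand $\Z_D$, with $D$ an odd prime power \cite{Wall}. Take $2n+2$ twists that act as $-1$ on this summand and trivially on its complement. Then $W=H^1(\Sigma,\Z_D)$, where $\Sigma$ is the hyperelliptic surface of genus $n$ branched at the twists. A'Campo \cite{ACampo} proved that the image of the braid group in $\Sp(2n,\Z)$ contains the level-two congruence subgroup. Hence $\Gamma=\Sp(2n,\Z_D)$. This is the known case.

\emph{Case 2: $|A|$ is a power of two, but some symmetry $g\ne1$ has odd order.} We first show that $A$ has an orthogonal summand
\begin{equation}\label{Fk}
\Z_D^2,\qquad q(x,y)=(x^2+xy+y^2)/D,
\end{equation}
with $D\ge2$ a power of two.

Since $g$ has odd order, $B=(g-1)A$ is a nonzero orthogonal summand, and $g-1$ is invertible on it. Let $D$ be the exponent of $B$. The map $x\mapsto Db(x,x)\bmod2$ is additive and invariant under $g$, so it vanishes on $(g-1)B=B$. Since $b(x,x)=2q(x)$, it follows that $Q=Dq$ takes values in $\Z_D$.

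Reduce $Q$ modulo $2$ to a quadratic form on $B/2B$. Its polar form is nonzero, because $b$ is nondegenerate and $B$ has exponent $D$. On the radical of the polar form, $Q$ is additive and invariant under $g$, so it vanishes there too. The quotient by the radical is thus a nonzero nondegenerate quadratic space over $\F_2$, in which $g$ fixes no nonzero vector. It cannot be the hyperbolic plane, which has a unique vector with $Q=1$. Every other such space contains an anisotropic plane.

Lift a basis of that plane to $B$. On the span of the lifts, $Q$ is a binary form with three odd coefficients. Its Gram determinant is odd, so the span is an orthogonal summand $\Z_D^2$. Such a binary form is equivalent over the $2$-adic integers to $x^2+xy+y^2$. This proves Eq.~(\ref{Fk}).

This summand is the sum-zero plane in $\Z_D^3$, with $q=\sum_ix_i^2/2D$, and $S_3$ acts on it by permutations. Take $2n+2$ twists of type $(12)$ and two of type $(23)$. They define a connected simple threefold cover $\Sigma$ of the sphere, of genus $n$. As $3$ is invertible in $\Z_D$, the module $\Z_D^3$ is the sum of our plane and a trivial module, and the latter has no parabolic classes. Hence $W=H^1(\Sigma,\Z_D)$, with its intersection form.

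Hilden's theorem \cite{Hilden} states that every orientation-preserving homeomorphism of $\Sigma$ is isotopic to a lift of a homeomorphism of the sphere. By moving the base point, we can make the lift fix the three sheets over it. It then comes from a braid that restores the types. The mapping class group maps onto $\Sp(2n,\Z_D)$, so again $\Gamma=\Sp(2n,\Z_D)$.

\emph{Case 3: $|A|$ and $|O(A,q)|$ are both powers of two.} Take any configuration. Since a $2$-group acts on a $2$-group, there is a $G$-invariant chain $0=A^0\subset A^1\subset\dots\subset A$ whose factors are $\Z_2$ with trivial action. The images of the groups $H^1(\pi,A^j)$ filter $H^1(\pi,A)$. By the long exact sequence, each factor of this filtration is a subquotient of $\mathrm{Hom}(\pi,\Z_2)$.

A pure braid sends each $x_i$ to a conjugate, so it acts trivially on $\mathrm{Hom}(\pi,\Z_2)$. The pure braids that restore the types therefore act trivially on all the factors, and their image in $\Gamma$ is a $2$-group. Let $\mathcal G$ be the group generated by all gates and all Pauli operators, modulo phases. Then $\mathcal G$ has a normal $2$-subgroup whose quotient is a subquotient of $S_N$.

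Suppose that a subgroup of $\mathcal G$ preserves some subspace or subsystem, and acts on it as the Clifford group of $n\ge3$ qudits. This subgroup maps onto the nonabelian simple group $J=\mathrm{PSp}(2n,p)$ for some prime $p$. A normal $2$-subgroup has trivial image in $J$. So some subgroup $H\subset S_N$ maps onto $J$.

Choose such an $H$ minimal. The stabilizer in $H$ of a point that $H$ moves is a proper subgroup of index at most $N$. By minimality, its image in $J$ is also proper, and has index at most $N$. The least index of a proper subgroup of $J$ is $2^{n-1}(2^n-1)$ for $p=2$, and $(p^{2n}-1)/(p-1)$ for odd $p$ \cite{Cooperstein}. The second number exceeds the first. We obtain the classification.

\begin{theorem}
Every abelian topological order $(A,q)$ satisfies one of the following.
\begin{itemize}
\item[(a)] $|A|\,|O(A,q)|$ is not a power of two. Then there is a prime power $D$ such that, for every $n$, at most $2n+4$ twists encode exactly $n$ qudits of dimension $D$, and their braids give every Clifford gate modulo Pauli operators.
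\item[(b)] $|A|\,|O(A,q)|$ is a power of two. Then any encoding of $n\ge3$ qudits on which twist braids and Pauli operators give every Clifford gate requires at least $2^{n-1}(2^n-1)$ twists.
\end{itemize}
\end{theorem}

A single bosonic $\Z_2$ layer falls under (b). No choice of encoding can therefore extend the gate set of Ref.~\cite{Zhu} to many qubits efficiently by twist braiding alone. Roberts and Williamson attributed the advantage of the three-fermion model to its larger symmetry group \cite{RW}. Theorem~3 identifies the exact property responsible.

\paragraph{Conclusions}

Braiding the twists of an abelian anyon system can give every Clifford gate without sacrificing fusion space. A bounded number of extra twists achieves this, up to a bounded number of qubits, in every stack of two or more $\Z_2$ layers. An order admits no efficient complete scheme exactly when its anyons and its symmetries both form $2$-groups. With noisy magic states \cite{BK}, the qubit schemes above are universal; braiding alone is not. Our optimality statements count twists and crossings. The cost in physical qubits at a given code distance depends on the lattice realization and remains to be optimized.

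\begin{thebibliography}{99}
\bibitem{Kitaev} A. Yu. Kitaev, Ann. Phys. \textbf{303}, 2 (2003).
\bibitem{Bombin10} H. Bomb\'in, Phys. Rev. Lett. \textbf{105}, 030403 (2010).
\bibitem{BJQ} M. Barkeshli, C.-M. Jian, and X.-L. Qi, Phys. Rev. B \textbf{87}, 045130 (2013).
\bibitem{TRC} J. C. Y. Teo, A. Roy, and X. Chen, Phys. Rev. B \textbf{90}, 115118 (2014).
\bibitem{BBCW} M. Barkeshli, P. Bonderson, M. Cheng, and Z. Wang, Phys. Rev. B \textbf{100}, 115147 (2019).
\bibitem{Zhu} Y. Zhu, \emph{Quantum computing with $\Z_2$ abelian anyon system}, arXiv:2203.17235.
\bibitem{Bombin11} H. Bomb\'in, \emph{Clifford gates by code deformation}, New J. Phys. \textbf{13}, 043005 (2011).
\bibitem{WB} P. Webster and S. D. Bartlett, Phys. Rev. A \textbf{102}, 022403 (2020).
\bibitem{SB} T. R. Scruby and D. E. Browne, Quantum \textbf{4}, 251 (2020).
\bibitem{BK} S. Bravyi and A. Kitaev, Phys. Rev. A \textbf{71}, 022316 (2005).
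\bibitem{AGW} A. Ahlbrecht, L. S. Georgiev, and R. F. Werner, Phys. Rev. A \textbf{79}, 032311 (2009).
\bibitem{ZY} R. Zeng and L.-W. Yu, \emph{Non-Abelian twist defects in bivariate bicycle codes}, arXiv:2611.28944.
\bibitem{Brown} B. J. Brown, K. Laubscher, M. S. Kesselring, and J. R. Wootton, Phys. Rev. X \textbf{7}, 021029 (2017).
\bibitem{RW} S. Roberts and D. J. Williamson, \emph{3-Fermion topological quantum computation}, arXiv:2011.04693.
\bibitem{GS} M. G. Gowda and P. K. Sarvepalli, \emph{Color codes with twists: construction and universal gate set implementation}, arXiv:2104.03669.
\bibitem{ACampo} N. A'Campo, Comment. Math. Helv. \textbf{54}, 318 (1979).
\bibitem{GJ} D. M. Goldschmidt and V. F. R. Jones, Geom. Dedicata \textbf{31}, 165 (1989).
\bibitem{Hilden} H. M. Hilden, Amer. J. Math. \textbf{98}, 989 (1976); see also I. Berstein and A. L. Edmonds, Trans. Amer. Math. Soc. \textbf{247}, 87 (1979).
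\bibitem{FV} M. D. Fried and H. V\"olklein, Math. Ann. \textbf{290}, 771 (1991).
\bibitem{Janssen} W. A. M. Janssen, Math. Ann. \textbf{266}, 115 (1983).
\bibitem{MM} A. S. Morris and D. Malz, \emph{Constraints on phantom codes from automorphism group bounds}, arXiv:2604.15111.
\bibitem{Koh} J. M. Koh \emph{et al.}, \emph{Achieving the limits of automorphism gates}, arXiv:2609.19250.
\bibitem{Kesselring} M. S. Kesselring, F. Pastawski, J. Eisert, and B. J. Brown, Quantum \textbf{2}, 101 (2018).
\bibitem{Kobayashi} R. Kobayashi, \emph{Fermionic defects of topological phases and logical gates}, arXiv:2211.12394.
\bibitem{OMeara} O. T. O'Meara, \emph{Symplectic Groups} (American Mathematical Society, Providence, 1978).
\bibitem{Wall} C. T. C. Wall, Topology \textbf{2}, 281 (1963).
\bibitem{Cooperstein} B. N. Cooperstein, Israel J. Math. \textbf{30}, 213 (1978).
\end{thebibliography}

\end{document}
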